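\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Mm}[1]{\mathcal{M}_{#1}}
\newcommand{\Ph}[1]{\Phi_{(#1)}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{\bf On the finite-volume spectra of related $\Phi_{(1,2)}$ and $\Phi_{(1,5)}$ perturbed minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the pairs of $\Ph{1,2}$ and $\Ph{1,5}$ perturbed minimal models which come from the same $a_2^{(2)}$ Toda action. For all three classes of pairs we derive linear identities between their torus partition functions, and hence between their excited levels as well as their ground states. The identities hold to all orders in the coupling whenever the perturbations are relevant, apart from one explicit sequence of Toda couplings. In a range which includes the $\Ph{1,2}$ perturbations of all the unitary models $\Mm{r,r+1}$, they are identities between entire functions. We deduce, to all orders, the type II conjecture and the conjecture of Tak\'acs and Watts that both spectra lie in those of folded Toda theories. We also show that the whole spectrum of the non-unitary theory $\Mm{p,4p\pm1}+\Ph{1,5}$ is real for one sign of the coupling, while $\Mm{p,4p+2}+\Ph{1,5}$ and $\Mm{p,4p+4}+\Ph{1,5}$ have complex levels already at first order.
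\end{abstract}

\section{Introduction}

The potential of the $a_2^{(2)}$ affine Toda theory, or Zhiber--Mikhailov--Shabat (ZMS) model, has two exponential terms, and at imaginary coupling either can serve as a screening operator. One action therefore underlies both $\Mm{r,s}+\Ph{1,2}$ and $\Mm{r',s'}+\Ph{1,5}$, where $r/s=4r'/s'$ \cite{smirnov,martins,takacs}. Kausch, Tak\'acs and Watts \cite{ktw} sorted these pairs into three classes. For two pairs of type II they found that the conjectured $S$-matrices give the same ground state energy. They also found complex levels in $\Mm{3,14}+\Ph{1,5}$, and they asked whether certain identities between the characters of related models have a meaning in the massive theories.

The equality of the ground state energies of all type II pairs became known as the type II conjecture. It follows from the non-linear integral equation of Dorey and Tateo, which is itself conjectural \cite{dt,ddt}. For excited states, Tak\'acs and Watts \cite{tw} conjectured that the two spectra are subsets of those of the $r$-folded and $2r'$-folded ZMS models respectively. Their evidence came from Bethe--Yang transfer matrices with a few particles. The same method suggested that some of the non-unitary theories have real spectra, but, as they point out, it cannot establish this. More is known about $\Ph{1,3}$ perturbations and the sine-Gordon model, where the ground states have been matched to all orders \cite{alz} and excited states have been compared using an integral equation \cite{frt}.

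In this paper we relate the complete spectra, in all three classes, without using an $S$-matrix or a Bethe Ansatz. We show that the partition function of each sector of either theory is an alternating sum of the same ZMS partition functions. The identities between the two theories follow by rearranging these sums. They extend the character identities of \cite{ktw} away from the critical point, and they specify which levels of one theory occur in the other.

At the critical point the alternating sums are those of \cite{rc,dsz}, and they have lattice analogues \cite{ps}. Coulomb gas formulae for torus correlators go back to \cite{felder,torus}. We need a version with area integrals which holds sector by sector, and we prove it from a uniqueness lemma for the null vector equations on the torus. The strategy of fixing solutions of these equations by their short-distance limits was used in the plane by Flores and Kleban \cite{fk}. The relation between the coupling constants is not new: it amounts to the normalisations of \cite{df}, which were applied to these theories in \cite{flzz}.

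The paper is organised as follows. In section \ref{sec:mm} we define the sectors and state the identities. In section \ref{sec:cg} we derive the Coulomb gas formulae, and in section \ref{sec:id} we prove the identities and the convergence of the series. Section \ref{sec:sp} contains the consequences for energy levels and their reality, and section \ref{sec:ex} treats the three models of \cite{ktw}. We conclude in section \ref{sec:conc}. The standard facts on Coulomb gas integrals which we use are stated in appendix \ref{app}.

\section{Minimal models, their sectors and their perturbations}
\label{sec:mm}

Let $L_{m,n}\cong L_{r-m,s-n}$, with $0<m<r$ and $0<n<s$, be the irreducible Virasoro modules of $\Mm{r,s}$, of weights $h_{m,n}=[(ms-nr)^2-(r-s)^2]/4rs$. Primed symbols refer to $\Mm{r',s'}$. We put
\begin{equation}
\rho=\frac rs\,,\qquad \rho'=\frac{r'}{s'}=\frac\rho4\,,\qquad\text{so that}\qquad
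h_{1,2}=\frac{3\rho}4-\frac12\,,\quad h'_{1,5}=\frac{3\rho}2-2\,.
\end{equation}
We assume $r,r'\ge2$, $s\ge3$ and $s'\ge6$, so that both fields lie in their Kac tables, and $\rho<2$, so that both are relevant. The fields have unit two-point functions. Table \ref{tab} shows the three classes of \cite{ktw}.

\begin{table}[htb]
\[
\begin{array}{c|c|ccc}
\text{type}& r \bmod 4 & r' & s' & 4r'\\ \hline
\text{I} & 0 & r/4 & s & r\\
\text{II} & 2 & r/2 & 2s & 2r\\
\text{III} & 1,3 & r & 4s & 4r
\end{array}
\]
\caption{The three classes of pairs.}\label{tab}
\end{table}

Neither perturbation changes the first Kac label, so each acts on the spaces
\begin{equation}
\cH_{m,\bar m}=\bigoplus_{n=1}^{s-1}L_{m,n}\otimes \bar L_{\bar m,n}\,,\qquad \bar m=m\ \text{ or }\ \bar m=r-m\,,
\end{equation}
of its own model. The first choice of $\bar m$ gives the sectors of the diagonal (A type) model, and the second gives its ${\rm Z}_2$-twisted sectors. The labels $m$ and $r-m$ give the same sector. If $m=r/2$, the sum consists of two copies of a sector, distinguished by the parity of $n$, and we let $\Ph{1,2}$ exchange the copies. Thus $\Ph{1,2}$ always changes $n$ by $\pm1$. The field $\Ph{1,5}$ preserves $\epsilon=n\bmod 2$. The `odd' and `even' sectors of \cite{ktw} have $\epsilon=0$ and $\epsilon=1$ respectively.

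We work on the torus with periods $1$ and $\tau=\tau_1+i\tau_2$, with $q=e^{2\pi i\tau}$. The partition function of a sector is
\begin{equation}
\Tr\, e^{-\tau_2H+i\tau_1P}=\sum_{N\ge0}\frac{(-\lambda)^N}{N!}\int\prod_i\dd^2z_i\,
\Tr\Big(q^{L_0-c/24}\,\bar q^{\bar L_0-c/24}\,\Phi(z_1)\cdots\Phi(z_N)\Big),
\label{cpt}
\end{equation}
where $H=H_{CFT}+\lambda\int_0^1\Phi\,\dd x$. Integrals which diverge at short distances are defined by analytic regularisation (appendix \ref{app}), which discards power divergences. To avoid logarithmic divergences we exclude throughout the values
\begin{equation}
\rho=2-2/j\,,\qquad j\in\mathbb N\,,\quad j\not\equiv1 \bmod 3\,.
\label{res}
\end{equation}
None of these is less than 1. None is of type II either, since $r\equiv0\bmod4$ for odd $j$ and $r$ is odd for even $j$.

For $\Mm{r,s}+\lambda\Ph{1,2}$ we write $Z_m$ for the trace over $\cH_{m,m}$ and, when $r$ is even, $\tilde Z_m$ for the trace over $\cH_{m,r-m}$. Both are even in $\lambda$. For $\Mm{r',s'}+\lambda'\Ph{1,5}$ we write $Z'_{m,\epsilon}$ and $\tilde Z'_{m,\epsilon}$ for the corresponding traces restricted to $n\equiv\epsilon\bmod2$. Finally, with $\gamma(x)=\Gamma(x)/\Gamma(1-x)$, let
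\begin{equation}
D_a(\rho)=\Big(\frac{\pi}{\gamma(\rho)}\Big)^{a}\prod_{j=1}^a\frac{\gamma((j+1)\rho-1)}{\gamma(j\rho)}\,.
\end{equation}

\begin{theorem}
Let the couplings be related by
\begin{equation}
g\equiv\frac{\lambda^2}{D_1(\rho)}=-\frac{\lambda'}{D_4(\rho')^{1/2}}\,,
\label{coupling}
\end{equation}
where the choice of square root fixes the sign of $\Ph{1,5}$. Then, for every $\tau$ and to all orders in $g$,
\begin{align}
\text{\rm I:}&& Z'_{m,0}&=Z_{2m}-\tilde Z_{2m}\,, && 0<m<r'\,, \label{I}\\
\text{\rm II:}&& Z'_{m,0}&=Z_{2m}\,,\qquad \tilde Z'_{m,0}=\tilde Z_{2m}\,, && 0<m<r'/2\,, \label{IIa}\\
&& Z'_{m,1}-\tilde Z'_{m,1}&=Z_{r'+2m}-\tilde Z_{r'+2m}\,, && 0<m<r'/2\,, \label{IIb}\\
\text{\rm III:}&& Z'_{m,0}-\tilde Z'_{m,0}&=Z_{2m}\,, && 0<m<r'/2\,. \label{III}
\end{align}
If $r<s$, all the integrals converge absolutely and every term in these identities is an entire function of $g$.
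\end{theorem}

In types I and II every sector of the diagonal $\Ph{1,5}$ theory occurs on the left. In type III every sector of the diagonal $\Ph{1,2}$ theory occurs on the right. At $g=0$ the identities are sesquilinear combinations of the character identities of \cite{ktw}.

\section{Coulomb gas formulae on the torus}
\label{sec:cg}

In this section we fix $m$, $\bar m$ and a sign $\varsigma=\pm1$. We write $\langle\cdots\rangle$ for the trace on the right of (\ref{cpt}), taken over $\cH_{m,\bar m}$ with the factor $\varsigma^n$ inserted.

\subsection{The free field integrands}

Let
\[
\theta(x)=\frac{\theta_1(x|\tau)}{\theta_1'(0|\tau)}\,,\qquad
\|\theta(x)\|=|\theta(x)|\,e^{-\pi(\im x)^2/\tau_2}\,,\qquad
\xi(x)=\frac{\theta'(x)}{\theta(x)}=\frac1x-2\eta_1x+O(x^3)\,.
\]
The function $\|\theta\|$ is doubly periodic, and $\xi(x+\tau)=\xi(x)-2\pi i$. For charges $a_i$ at points $x_i$, with $\sum a_i=0$ and $u=\sum a_ix_i$, the trace of chiral vertex operators over the Fock space of momentum $p$ is
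\begin{equation}
\omega_p=\frac{q^{\rho p^2/4}}{\eta(\tau)}\,e^{i\pi\rho pu}\prod_{i<j}\theta(x_{ij})^{\rho a_ia_j/2}\,.
\label{omega}
\end{equation}
Put $p=e+w/\rho$ and $\bar p=e-w/\rho$, with $e$ real and $2w\in\mathbb Z$. Since $\sum_{i<j}a_ia_j(\im x_{ij})^2=-(\im u)^2$, we have
\begin{gather}
\sum_{n\in\mathbb Z}\varsigma^n\,\omega_{p+n}\,\overline{\omega_{\bar p+n}}
=\Theta_{e,w}(u)\prod_{i<j}\|\theta(x_{ij})\|^{\rho a_ia_j}\,,\label{Kew}\\
\Theta_{e,w}(u)=\frac{e^{-\pi\tau_2w^2/\rho}}{|\eta|^2}\sum_{n\in\mathbb Z}\varsigma^n
\exp\Big[-\pi\rho\tau_2\Big(e+n+\frac{\im u}{\tau_2}\Big)^2+2\pi iw\big((e+n)\tau_1+\re u\big)\Big].\nonumber
\end{gather}
The function $\Theta_{e,w}$ is smooth. It is multiplied by $(-1)^{2w}$ under $u\to u+1$ and by $\varsigma$ under $u\to u+\tau$.

Now take external points $z_i$ with positive integer charges $a_i$ of sum $2k$, and add $k$ screening charges $-2$ at points $y_1,\dots,y_k$. Define
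\begin{gather}
\Omega_{m,n}=\sum_{j\in\mathbb Z}\omega_{(m+2rj)/\rho-n}\,,\qquad
K=\sum_{n\bmod 2s}\varsigma^n\,\Omega_{m,n}\,\overline{\big(\Omega_{\bar m,n}-\Omega_{-\bar m,n}\big)}\,,\label{K}\\
I(z;a)=\frac1{k!}\int\dd^2y_1\cdots\dd^2y_k\;K\,.
\end{gather}
Because $2r/\rho=2s$, the sum in $\Omega_{m,n}$ can be absorbed into the sum over $n$. Hence $K$ is the sum of the expressions (\ref{Kew}) with
\begin{equation}
e=\frac{m+l}{2\rho}\,,\qquad w=\frac{m-l}2\,,\qquad l\in\pm\bar m+2r\mathbb Z\,,
\label{ew}
\end{equation}
each taken with the sign $\pm$. In particular, $K$ is doubly periodic in each $y_j$.

The existence of $I$ is governed by the degrees of convergence $\delta$ of clusters of points, defined in (\ref{delta}). A cluster of screening charges alone has $\delta>0$. Adding $j$ screening charges to external points of total charge $b$ changes $\delta$ by
\begin{equation}
\delta_j(b)=2j\big(1+\rho(j-1-b)\big)\,.
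\label{dj}
\end{equation}

\subsection{A uniqueness lemma}

We consider functions $F(z_1,\dots,z_N;\tau)$ with $N\ge2$, defined for $z_{ij}\notin\mathbb Z+\tau\mathbb Z$, with the following properties.
\begin{itemize}
\item[(a)] $F$ is single valued and symmetric, and is multiplied by fixed signs under $z_i\to z_i+1$ and $z_i\to z_i+\tau$.
\item[(b)] $F$ is a finite sum $\sum_\alpha f_\alpha\bar g_\alpha$, where $f_\alpha$ and $g_\alpha$ are multivalued holomorphic functions of $(z,\tau)$ with regular singularities at $z_i=z_j$.
\item[(c)] With $h=h_{1,2}$, $F$ satisfies the following equation and its antiholomorphic counterpart:
\begin{equation}
\frac1\rho\,\partial_1^2F=\Big[2\pi i\,\partial_\tau+2\eta_1h+\sum_{j\ne1}\big(\xi(z_{1j})\partial_j-h\,\xi'(z_{1j})\big)\Big]F\,.
\label{bpz}
\end{equation}
\end{itemize}
These are standard properties of the correlators $\langle\Ph{1,2}(z_1)\cdots\Ph{1,2}(z_N)\rangle$ \cite{eo,rcft}. For these correlators the signs in (a) are $(-1)^{m-\bar m}$ and $\varsigma$, since $\Ph{1,2}$ changes the spin by $(m-\bar m)/2$ modulo integers and changes the parity of $n$.

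\begin{lemma}
Let $\rho>0$, $2\rho\notin\mathbb Z$, and let $F$ satisfy {\rm(a)--(c)}. Near $z_1=z_2$,
\begin{equation}
F=|z_{12}|^{\rho}F_++|z_{12}|^{2-3\rho}F_-
\label{split}
\end{equation}
with $F_\pm$ real analytic. If $F_-$ vanishes identically on $z_1=z_2$, then $F=0$.
\end{lemma}

\begin{proof}
Choose the sum in (b) so that the $f_\alpha$ are linearly independent, and likewise the $g_\alpha$. Their spans $V$ and $W$ are then determined by $F$. By (a), $V$ and $W$ are invariant under monodromy, permutations and lattice shifts. By (c), their elements satisfy (\ref{bpz}).

In the variable $t=z_{12}$, the indicial equation of (\ref{bpz}) is $\beta(\beta-1)+\rho\beta-\rho h=0$. Its roots $\beta_+=\rho/2$ and $\beta_-=1-3\rho/2$ do not differ by an integer. The Frobenius recursion then gives $V=V_+\oplus V_-$, where each element of $V_\pm$ is $t^{\beta_\pm}$ times a holomorphic function and is determined by its leading coefficient. The same holds for $W$. Single-valuedness forbids terms in $V_\pm\otimes\bar W_\mp$, which gives (\ref{split}). The leading coefficients of a basis of $V_-$ are linearly independent, and so are those of a basis of $W_-$. So if $F_-$ vanishes at $t=0$, then $V_-=0$.

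Assume this, and fix $z_2,\dots,z_N$ and $\tau$. By the invariance of $V$, every $f\in V$ has the exponent $\rho/2$ at all the points $z_1\in z_j+\mathbb Z+\tau\mathbb Z$. The functions
\[
\varphi(z_1)=f\,\prod_{j\ge2}\theta(z_{1j})^{-\rho/2}\,,\qquad f\in V\,,
\]
are therefore entire. They form a finite-dimensional space $U$, which is preserved by the invertible maps
\[
\varphi(z)\mapsto\varphi(z+1)\,,\qquad \varphi(z)\mapsto e^{-2\pi i\kappa z}\varphi(z+\tau)\,,\qquad \kappa=(N-1)\rho/2>0\,.
\]
Iterating the second map gives $|\varphi(z+b\tau)|\le C^{1+|b|}e^{-\pi\kappa\tau_2b^2}$ for $z$ in a period cell and all $b\in\mathbb Z$. If $U\ne0$, the first map has an eigenvector, $\varphi(z+1)=e^{\nu}\varphi(z)$. Then $e^{-\nu z}\varphi(z)$ is entire, has period 1 and tends to zero as $\im z\to\pm\infty$. It vanishes by Liouville's theorem, a contradiction. Hence $U=0$, and so $F=0$.
\end{proof}

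\subsection{Correlators of $\Ph{1,2}$}

\begin{proposition}\label{p1}
For $s\ge3$ and $\rho<2$,
\begin{equation}
\langle\Ph{1,2}(z_1)\cdots\Ph{1,2}(z_{2k})\rangle=D_1(\rho)^{-k}\,I_k\,,\qquad I_k=I(z;1,\dots,1)\,.
\label{cg12}
\end{equation}
\end{proposition}

\begin{proof}
The regularised integral exists, because $\delta_1(1)=2-2\rho$ is non-zero and greater than $-2$, and $\delta_j(1)>0$ for $j\ge2$. We check (a)--(c) for $I_k$, find its short-distance coefficient, and then use induction.

\emph{Properties (a) and (b).} Property (a) follows from (\ref{Kew}) and (\ref{ew}), with the same signs as for the correlator. When some $y_j$ is moved round a period, $\Omega_{m,n}$ becomes $\Omega_{m,n}$ or $\Omega_{m,n+2}$, times a constant phase independent of $m$. So, for each parity of $n$, the vectors $(\Omega_{m,n})_n\,\dd y_1\cdots\dd y_k$ are holomorphic forms with values in a unitary local system of rank $s$ which does not depend on $m$. Equation (\ref{K}) and statement (P) of the appendix give (b).

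\emph{Property (c).} Let $J(x)=2\pi ip+\sum_ja_j\xi(x-x_j)$, where the sum is over all points. The Ward identity of the free boson reads
\[
\frac\rho4J(x)^2+\eta_1=2\pi i\,\partial_\tau\log\omega_p+\sum_j\Big(\xi(x-x_j)\,\partial_j\log\omega_p-\frac{\rho a_j^2}4\,\xi'(x-x_j)\Big).
\]
Take $a_1=1$ and put $J_1=2\pi ip+\sum_{j\neq1}a_j\xi(x_{1j})$, so that $\partial_1\log\omega_p=\rho J_1/2$. The constant term of the left side at $x=x_1$ is $\frac\rho4(J_1^2+2\partial_1J_1)+(1-\rho)\eta_1$. On the other hand, $\rho^{-1}\partial_1^2\omega_p/\omega_p=\frac\rho4J_1^2+\frac12\partial_1J_1$. Comparing the two gives
\[
\frac1\rho\,\partial_1^2\omega_p=\Big[2\pi i\,\partial_\tau+2\eta_1h+\sum_{j\ne1}\big(\xi(x_{1j})\partial_j-\Delta(a_j)\,\xi'(x_{1j})\big)\Big]\omega_p\,,
\quad \Delta(a)=\frac{\rho a^2}4+\frac{(\rho-1)a}2\,.
\]
Here $\Delta(1)=h$ and $\Delta(-2)=1$, so the term belonging to a screening charge is $\partial_{y_j}\big(\xi(z_1-y_j)\,\omega_p\big)$. The domain of integration depends on $\tau$, and
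\[
\partial_\tau\int\dd^2y\,f=\int\dd^2y\,\big[\partial_\tau f+\partial_y(f\im y/\tau_2)\big]\,.
\]
The difference of the two sides of (\ref{bpz}), applied to $I_k$, is therefore
\[
\frac1{k!}\sum_j\int\dd^2y_1\cdots\dd^2y_k\;\partial_{y_j}\Big[\Big(\xi(z_1-y_j)-2\pi i\,\frac{\im y_j}{\tau_2}\Big)K\Big]\,.
\]
The bracket is doubly periodic in $y_j$, so this vanishes by statement (R) of the appendix. The antiholomorphic equation follows in the same way.

\emph{The short-distance coefficient.} We claim that the coefficient of $|z_{12}|^{2-3\rho}$ in $I_k$ is $D_1(\rho)\,I_{k-1}(z_3,\dots,z_{2k})$. To see this, keep the smooth functions $\Theta_{e,w}$ fixed and let $\rho$ vary in the exponents of (\ref{Kew}) only.

First let $\frac12<\rho<1$. Call $y_1$ the screening charge nearest to $z_2$, which gives a factor $k$, and put $y_1=z_2+z_{12}v$. The cluster $\{z_1,z_2,y_1\}$ is neutral, so as $z_{12}\to0$ it drops out of $u$ and its interaction with every other point tends to 1. By the choice of $y_1$, its interaction with another $y_j$ is at most $C(1+|z_{12}|^{2\rho}\|\theta(y_j-z_1)\|^{-2\rho})$, and the second term gives a contribution which tends to zero. Dominated convergence and (\ref{beta}) give
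\[
|z_{12}|^{3\rho-2}I_k\;\longrightarrow\; I_{k-1}\int\dd^2v\,|v|^{-2\rho}|1-v|^{-2\rho}=D_1(\rho)\,I_{k-1}\,.
\]

For other $\rho$, the coefficient is $1/2\pi$ times the residue at $\sigma=3\rho-4$ of the Mellin transform $\int\dd^2z_1\,|z_{12}|^\sigma I_k$, cut off smoothly outside a small disc about $z_2$. By (R) this transform is meromorphic in $(\sigma,\rho)$. The pole in question belongs to the cluster of $z_1$, $z_2$ and one screening charge. A pole of the cluster with $j\ne1$ screening charges can meet it only if
\[
\delta_j(2)-\delta_1(2)=2(j-1)\big(1+\rho(j-2)\big)\in\{0,-2,-4,\dots\}\,.
\]
This number is positive for $j\ge2$ and equals $4\rho-2$ for $j=0$, so the poles meet only at $\rho=\frac12$, which is excluded. The claim follows by analytic continuation.

\emph{Induction.} For $k=0$ we have $\Omega_{m,-n}=\Omega_{-m,n}$, and $\Omega_{m,n}-\Omega_{-m,n}$ is the character $\chi_{m,n}$ \cite{rc}. In (\ref{K}) the terms $n=0,s$ vanish and the terms $\pm n$ combine, so that $I_0=\sum_{n=1}^{s-1}\varsigma^n\chi_{m,n}\overline{\chi_{\bar m,n}}=\langle1\rangle$. For $k\ge1$, since $-4h=2-3\rho$, the operator product expansion shows that the coefficient of $|z_{12}|^{2-3\rho}$ on the left of (\ref{cg12}) is the $(2k-2)$-point function. By the inductive hypothesis, the difference of the two sides of (\ref{cg12}) satisfies all the conditions of the lemma, and so it vanishes.
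\end{proof}

\subsection{Correlators of $\Ph{1,5}$}

\begin{proposition}\label{p2}
In $\Mm{r',s'}$ with $s'\ge6$ and $\rho'<\frac12$,
\begin{equation}
\langle\Ph{1,5}(z_1)\cdots\Ph{1,5}(z_k)\rangle=D_4(\rho')^{-k/2}\,I'(z;4,\dots,4)\,.
\label{cg15}
\end{equation}
\end{proposition}

\begin{proof}
Let $\Psi_a=D_a(\rho')^{1/2}\,\Ph{1,a+1}$. We show that $\langle\prod_i\Psi_{a_i}(z_i)\rangle=I'(z;a)$ whenever all $a_i\le4$. Proposition \ref{p1} gives this when all $a_i=1$. It is then enough to show that the equality survives when a charge $1$ at $z+t$ is merged with a charge $a\le3$ at $z$.

For $b\le4$ and $j\ge1$, the numbers (\ref{dj}) at $\rho'$ exceed $-2$, and they can vanish only if $\rho'=\frac13$ or $\frac14$. Both values are excluded by $s'\ge6$. So all the integrals involved exist.

Take the residue of the Mellin transform in $t$ at $\sigma=-2-\rho'a$. By (\ref{ope}), $\Psi_1(z+t)\Psi_a(z)$ contains $|t|^{\rho'a}\Psi_{a+1}(z)$ with coefficient 1. The only other family in the expansion starts with the exponent $\rho'a+\delta_1(a+1)$ and does not contribute. On the Coulomb gas side the pole belongs to the cluster of the two external points, and by the previous paragraph no other pole meets it. For small $\rho'$ the coefficient of $|t|^{\rho'a}$ is the integral with the merged charge $a+1$, by dominated convergence. As before, this extends to the given $\rho'$ by analytic continuation.
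\end{proof}

\section{Partition function identities}
\label{sec:id}

\subsection{Reduction to the ZMS model}

The ZMS model is a free boson perturbed by vertex operators of charges $1$ and $-2$, with couplings $\mu_1$ and $\mu_2$. Its sectors are labelled by a twist $e\in\mathbb R/\mathbb Z$ and a topological charge $w\in\mathbb Z$. With $g=-\mu_1^2\mu_2$, their partition functions are
\begin{equation}
\cZ_{e,w}(g)=\sum_{k\ge0}\frac{g^k}{k!\,(2k)!}\int\prod_{i=1}^{3k}\dd^2x_i\;\Theta_{e,w}(u)\prod_{i<j}\|\theta(x_{ij})\|^{\rho a_ia_j}\,,
\label{zms}
\end{equation}
where $\varsigma=1$, and $2k$ of the points have charge $1$ and $k$ have charge $-2$.

We must check that these integrals have no poles. A cluster of $i$ charges $-2$ and $2i-d$ charges $1$ has
\[
\delta=(d+1)(\rho d/2-2)+3i(2-\rho)\,.
\]
For $d\le-1$ both terms are non-negative. For $d\ge2$ we have $i\ge d/2$, so $\delta\ge(d-2)(1+\rho d/2)$. In both cases $\delta>0$ unless the cluster is a single point. For $d=0,1$ we have $\delta=(3i-d)(2-\rho)-2$, which exceeds $-2$ and vanishes only at the values (\ref{res}). By (R), the regularised integrals exist and do not depend on which pairs of points carry the regulator. We may therefore integrate over either kind of charge first.

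Define
\[
Y_\epsilon(m,l)=\cZ_{e,w}(g)\,,\qquad e=\frac{m+l}{2\rho}+\frac\epsilon2\,,\quad w=\frac{m-l}2\,.
\]
Substituting (\ref{cg12}) and (\ref{ew}) in (\ref{cpt}), we find that the $\Ph{1,2}$ trace over $\cH_{m,\bar m}$ is
\begin{equation}
\sum_{j\in\mathbb Z}\big[Y_0(m,\bar m+2rj)-Y_0(m,-\bar m+2rj)\big]\,,\qquad g=\lambda^2/D_1(\rho)\,.
\label{A}
\end{equation}

For $\Ph{1,5}$ we combine the two values of $\varsigma$ in (\ref{cg15}) to restrict to $n\equiv\epsilon\bmod2$. The function (\ref{omega}) is unchanged under $(\rho',p,a_i)\to(4\rho',p/2,a_i/2)$. This turns the $k$ charges $4$ and $2k$ charges $-2$ into charges $2$ and $-1$, and the momentum $m/\rho'-n$ into $2m/\rho-n/2$. The change of variables $x_i\to-x_i$ has the effect of reversing all the charges, and we again obtain the integrals (\ref{zms}). So the $\Ph{1,5}$ trace is
\begin{equation}
\sum_{j\in\mathbb Z}\big[Y_\epsilon(2m,2\bar m+4r'j)-Y_\epsilon(2m,-2\bar m+4r'j)\big]\,,\qquad g=-\lambda'/D_4(\rho')^{1/2}\,.
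\label{B}
\end{equation}
Each of (\ref{A}) and (\ref{B}) uses only the assumptions on its own model.

\subsection{The three classes}

Write $[m,l]=\sum_jY_0(m,l+2rj)$, which depends on $l$ modulo $2r$. Then (\ref{A}) reads
\[
Z_m=[m,m]-[m,-m]\,,\qquad \tilde Z_m=[m,r-m]-[m,r+m]\,.
\]
We compare this with (\ref{B}), using the last column of table \ref{tab}.

\begin{itemize}
\item[I] Here $4r'=r$. Separating even and odd $j$ gives
\[
Z'_{m,0}=[2m,2m]+[2m,r+2m]-[2m,-2m]-[2m,r-2m]\,,
\]
which is (\ref{I}).

\item[II] Here $4r'=2r$, and (\ref{IIa}) is immediate. Since $r'/\rho=s/2$ and $s$ is odd, we have $Y_1(m,l)=Y_0(m+r',l+r')$. With $M=r'+2m$, this gives
\[
Z'_{m,1}=[M,M]-[M,r-M]\,,\qquad \tilde Z'_{m,1}=[M,-M]-[M,r+M]\,,
\]
and the difference is (\ref{IIb}).

\item[III] Here $4r'=4r$. The terms of $Z'_{m,0}$ are $\pm Y_0(2m,\pm2m+2rj)$ with $j$ even, and those of $-\tilde Z'_{m,0}$ are the same with $j$ odd. Their sum is $Z_{2m}$, which is (\ref{III}).
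\end{itemize}

\subsection{Convergence for $r<s$}

We adapt the Cauchy determinant bound for the two-component plasma \cite{plasma}. Take all the points in one period cell, with charges $1$ at the $z_i$ and $-2$ at the $y_j$. Below, $C$ denotes constants which depend only on $\tau$ and $\rho$.

Let $S(x)=\theta(x+v)/(\theta(v)\theta(x))$. Frobenius' formula \cite{frob} is
\[
\det S(z_i-x_j)=\frac{\theta(v+\sum z_i-\sum x_j)}{\theta(v)}\,
\frac{\prod_{i<j}\theta(z_{ij})\,\theta(x_{ji})}{\prod_{i,j}\theta(z_i-x_j)}\,.
\]
Letting the $x_j$ coalesce in pairs at the $y_j$ gives
\[
\Big|\frac{\theta(v+u)}{\theta(v)}\Big|\prod_{i<j}|\theta(x_{ij})|^{a_ia_j}=|\det\mathsf S|\,,
\]
where the product is now over all $3k$ points, and $\mathsf S$ is the $2k\times2k$ matrix with columns $S(z_i-y_j)$ and $S'(z_i-y_j)$.

For each configuration choose $v$ in the cell so that both $v$ and $v+u$ are at least a fixed distance from the lattice. As $|\im u|\le2k\tau_2$, we then have $|\theta(v+u)|\ge C^{-k}e^{\pi(\im u)^2/\tau_2}$, and so
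\[
\prod_{i<j}\|\theta(x_{ij})\|^{a_ia_j}\le C^k|\det\mathsf S|\,,\qquad
|S|\le\frac C{\|\theta\|}\,,\qquad |S'|\le\frac C{\|\theta\|^2}\,.
\]
Since $\rho<1$, $|\det\mathsf S|^\rho$ is at most the sum of the $\rho$-th powers of the moduli of its $(2k)!$ terms. Each $z_i$ occurs in exactly one factor of each term, and $\|\theta\|^{-2\rho}$ is integrable. Also $|\Theta_{e,w}|\le Ce^{-\pi\tau_2w^2/\rho}$. The $k$-th term of (\ref{zms}) thus converges absolutely and is bounded by
\[
C\,e^{-\pi\tau_2w^2/\rho}\,\frac{(C|g|)^k}{k!}\,.
\]
Hence (\ref{A}) and (\ref{B}) are entire functions of $g$. This completes the proof of the theorem.

\section{Energy levels and their reality}
\label{sec:sp}

\subsection{From partition functions to levels}

Each unperturbed eigenspace, of energy $E$ and momentum $P$, is finite dimensional. Degenerate perturbation theory assigns to it a matrix $X_{E,P}$ of formal power series without constant term, and (\ref{cpt}) equals
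\[
\sum_{E,P}e^{-\tau_2E+i\tau_1P}\,\mathrm{tr}\,e^{-\tau_2X_{E,P}}\,.
\]
At each order this is a sum of distinct exponentials with coefficients polynomial in $\tau_2$. It therefore determines every $\mathrm{tr}\,X_{E,P}^{\,j}$, and so the eigenvalues of $X_{E,P}$. Once the negative terms are moved across, each of our identities thus says that two lists of levels agree to all orders, with their momenta and multiplicities.

Statements about levels below are meant in this sense. For $r<s$ the matching of levels also holds at finite coupling, under the usual assumption that the convergent series (\ref{cpt}) is the sum of $e^{-\tau_2E+i\tau_1P}$ over the exact levels. For the diagonal models the theorem gives the following.
\begin{itemize}
\item[I] Every level of the $\Ph{1,5}$ theory is a level of the $\Ph{1,2}$ theory.
\item[II] The sectors in (\ref{IIa}) have identical spectra. In the sectors of (\ref{IIb}), a level can fail to have a partner in the other theory only if it also occurs in the twisted sector of its own theory.
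\item[III] Every level of the $\Ph{1,2}$ theory is a level of the $\Ph{1,5}$ theory.
\end{itemize}

\subsection{The type II conjecture and the folded models}

In a type II pair $rs=r's'$, so the two unperturbed ground states have the same energy. That of $\Mm{r,s}$ has $|ms-nr|=1$. Its label $m$ is then odd and different from $r'$, so it occurs on the right of (\ref{IIb}).

No twisted sector of either model has a state of this energy. Such a state would need $L_{m,n}\cong L_{r-m,n}$, or the primed version of this. That means $2m=r$ in the first model or $2n=s'$ in the second. But then $ms-nr$ is a multiple of $r'$, or $ms'-nr'$ is a multiple of $s$, and neither can be $\pm1$. So (\ref{IIb}) matches the two ground states with each other. \emph{This proves the type II conjecture to all orders, for every type II pair with relevant perturbations.}

The $N$-folded ZMS model \cite{tw} has the partition function $\cZ^{(N)}=\sum\cZ_{e,w}$, summed over $e\in\frac1N\mathbb Z/\mathbb Z$ and $w\in N\mathbb Z$. For $\bar m=m$, equations (\ref{A}) and (\ref{B}) become
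\begin{align*}
Z_m&=\sum_j\big(\cZ_{ms/r,\,rj}-\cZ_{0,\,m+rj}\big)\,,\\
Z'_{m,0}+Z'_{m,1}&=\sum_{j,\epsilon}\big(\cZ_{ms'/2r'+\epsilon/2,\;2r'j}-\cZ_{\epsilon/2,\;2m+2r'j}\big)\,.
\end{align*}
Summing over all $m$ counts each sector twice. The full partition functions $Z$ and $Z'$ of the diagonal models therefore satisfy
\begin{equation}
Z(\lambda)+Z(-\lambda)=\cZ^{(r)}-\cZ^{(1)}\,,\qquad 2Z'(\lambda')=\cZ^{(2r')}-\cZ^{(2)}\,.
\label{fold}
\end{equation}
\emph{The two spectra thus lie in those of the $r$-folded and $2r'$-folded models}, as conjectured in \cite{tw}. Equation (\ref{fold}) also identifies the levels to be removed: they are those of the 1-folded and 2-folded models respectively.

\subsection{Real spectra}

Let $|r-s|=1$ and let $\lambda$ be real, so that $g$ has the sign of $s-r$. The $\Ph{1,2}$ theory is then unitary, and its levels are real in all sectors. For the corresponding $\lambda'$ we obtain the following.
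\begin{itemize}
\item[I] For $p\ge2$, \emph{the whole spectrum of the diagonal theory $\Mm{p,4p\pm1}+\Ph{1,5}$ is real.}
\item[II] For odd $p\ge3$, the spectrum of $\Mm{p,4p\pm2}+\Ph{1,5}$ is real in all sectors with $n$ even. For $n$ odd, each sector has exactly the same non-real levels as its twisted partner.
\item[III] In $\Mm{p,4p\pm4}+\Ph{1,5}$, with $p$ odd and $p\pm1\ge4$, each sector with $n$ even has exactly the same non-real levels as its twisted partner.
\end{itemize}

\subsection{Complex levels at first order}
\label{ssec:cx}

The statement for type I does not extend to the other two types.

\begin{proposition}\label{p3}
In a pair of type II or III with $0.51\le\rho<1$, the diagonal $\Ph{1,5}$ theory has non-real levels at first order in $\lambda'$, whatever the phase of $\lambda'$.
\end{proposition}

\begin{proof}
Here $r'$ is odd and $s'$ is even. Take the module with $m=(r'-1)/2$ and $n=s'/2$. In this proof $h$ denotes its weight and $\Delta=h'_{1,5}$, so that
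\[
h=\frac{(\rho-2)(6-\rho)}{16\rho}\,,\qquad \Delta=\frac{3\rho}2-2\,,\qquad c=13-\frac{3\rho}2-\frac{24}\rho\,.
\]
The other modules to which $\Ph{1,5}$ couples it have weights $h+\rho'\pm\frac12$ and $h+\rho\pm1$. These are not in $h+\mathbb Z$, so they do not mix with it at first order. The diagonal coupling is allowed by the fusion rules and is non-zero \cite{df}, so the primary state has a first order shift $E_1\neq0$.

Let $\phi_k$ be the modes of the chiral field, with $[L_n,\phi_k]=((\Delta-1)n-k)\phi_{n+k}$ and $\langle h|\phi_0|h\rangle=\langle h|h\rangle=1$. In the basis $L_{-2}|h\rangle$, $L_{-1}^2|h\rangle$, the matrix elements of $\phi_0$ are $G+\Delta(\Delta-1)B$, where $G$ is the Gram matrix:
\[
G=\begin{pmatrix}4h+c/2&6h\\6h&4h(2h+1)\end{pmatrix},\qquad
B=\begin{pmatrix}4&2(\Delta+1)\\2(\Delta+1)&8h+\Delta^2-\Delta+2\end{pmatrix}.
\]
The states at level $(2,0)$ thus have the shifts $\mu_\pm E_1$, with $\mu_\pm=1+\Delta(\Delta-1)x_\pm$. Here $x_\pm$ are the roots of $\det(B-xG)=x^2\det G-Tx+\det B$, and substitution gives
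\begin{gather*}
\det G=-\frac{(\rho-1)(\rho-2)(\rho-3)(\rho-6)^2(\rho-10)}{32\rho^3}\,,\qquad
\det B=-\frac{4(\rho-1)(5\rho-6)}\rho\,,\\
T=\frac{(\rho-1)(\rho-6)(72-106\rho+55\rho^2-9\rho^3)}{4\rho^2}\,.
\end{gather*}
In particular $\det G\neq0$, so there is no null state at this level. The discriminant is
\begin{equation}
T^2-4\det G\det B=\frac{(\rho-1)^3(\rho-6)^2(3\rho-8)^2\,(9\rho^3-53\rho^2+96\rho-36)}{16\rho^4}\,.
\end{equation}
The cubic is increasing on $[0,1]$ and positive at $\rho=0.51$, so the discriminant is negative. As $\Delta<0$, the numbers $\mu_\pm$ are not real, and $E_1$ and $\mu_+E_1$ cannot both be real.
\end{proof}

Together with the previous subsection, this settles the question for the partners of the unitary theories $\Mm{r,r+1}+\Ph{1,2}$: \emph{the partner has a real spectrum if and only if the pair is of type I.}

\section{Three examples}
\label{sec:ex}

The comparisons in this section use published numbers and are not part of the proofs.

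\subsection{$\Mm{3,10}+\Ph{1,5}$}

The partner is $\Mm{6,5}+\Ph{1,2}$. Here $\rho=6/5$, so the screening integrals need regularisation, and (\ref{coupling}) gives $|\lambda'|=5.084\,\lambda^2$. The ground states are those of two copies of the Yang--Lee model and of the three-state Potts model, with equal masses \cite{ktw}. In units of this mass their couplings are $0.09705$ and $0.16430$ in modulus \cite{tba,fateev}. This gives $\sqrt2\times0.09705/0.16430^2=5.084$, in agreement.

\subsection{$\Mm{3,14}+\Ph{1,5}$}

By (\ref{IIa}), the `odd' sector of \cite{ktw} has the same spectrum as the sector $m=2$ of the unitary theory $\Mm{6,7}+\Ph{1,2}$. Its spectrum is therefore real, although that of the `even' sector is not. In the `even' sector, the calculation of section \ref{ssec:cx} applies to the module of weight $h_{1,7}$ and gives
\[
\mu_\pm=\frac{165\pm19\,i\sqrt{31}}{392}\,.
\]
Two of the zero-momentum states at level $(2,2)$ then have the non-real shifts $\mu_\pm^2E_1$. This shows analytically that there are complex levels in the sector where \cite{ktw} found them by truncation.

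\subsection{$\Mm{3,16}+\Ph{1,5}$}

By (\ref{III}), the spectrum of the `odd' sector is the union of the twisted spectrum and the whole spectrum of the critical Ising model in a magnetic field. So the $e_8$ ground state energy is a level of this theory, although it is not the lowest one.

Equation (\ref{coupling}) gives $\lambda'=-0.577\,\lambda^2$. The lightest Ising mass is $m_B=4.4049\,|\lambda|^{8/15}$ \cite{fateev}, so
\[
\lambda'=-0.00222\,m_B^{15/4}\,.
\]
At the coupling $-0.003735$ quoted for this model in \cite{ktw}, this gives $m_B=1.149$. We expect the bulk energy density to be the same in all sectors, and hence to have the $e_8$ value $-0.06173\,m_B^2=-0.0815$. The truncated space results of \cite{ktw} are $m_1=0.975\pm0.006$ and $m_2/m_1=1.178\pm0.02$, so that $m_2\simeq1.149$, and a bulk energy density of $-0.0815\pm0.0008$. The difference from the $e_8$ bulk energy noted in \cite{ktw} is thus accounted for by the unit of mass.

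\section{Conclusions}
\label{sec:conc}

We have expressed the sectors of both perturbed minimal models through one family of ZMS partition functions, and deduced identities between their spectra in all three classes. The character identities of \cite{ktw} are the ultraviolet counterparts of these, and the type II conjecture is the lowest level of (\ref{IIb}). The identities also give a reason for the reality of the spectrum in an infinite family of non-unitary theories, namely that their levels belong to unitary theories.

Some questions remain open. We have not treated the values (\ref{res}). For $r>s$ the identities are proved only as formal series. For $r<s$ the series converge everywhere, but we have not constructed the Hamiltonians as operators at finite coupling. Finally, we have not classified the real spectra for general $r$ and $s$; the calculation of section \ref{ssec:cx}, carried out at higher levels, would give further necessary conditions.

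\appendix
\section{Coupling constants and Coulomb gas integrals}
\label{app}

From \cite{df} we use the integral
\begin{equation}
\int\dd^2v\,|v|^{-2\rho}|1-v|^{-2\rho}=\frac{\pi\gamma(2\rho-1)}{\gamma(\rho)^2}=D_1(\rho)\,,\qquad \tfrac12<\rho<1\,,
\label{beta}
\end{equation}
and the coefficient $C_a$ of $\Ph{1,a+2}$ in the product of the unit normalised fields $\Ph{1,2}$ and $\Ph{1,a+1}$,
\begin{equation}
C_a=\frac{D_{a+1}^{1/2}}{D_1^{1/2}\,D_a^{1/2}}\,.
\label{ope}
\end{equation}
The choices of square roots fix the signs of the fields. We also use two standard facts.

\medskip\noindent
(R) \emph{Regularisation} \cite{reg}. For a cluster $\mathcal C$ of at least two points on the torus, and exponents $s_{ij}$, let
\begin{equation}
\delta(\mathcal C)=2(|\mathcal C|-1)+\sum_{i<j\in\mathcal C}s_{ij}\,.
\label{delta}
\end{equation}
The product $\prod\|\theta(x_{ij})\|^{s_{ij}}$ is integrable if every $\re\delta(\mathcal C)$ is positive. As a distribution it continues meromorphically in the $s_{ij}$, with at most a simple pole for each cluster on the hyperplanes $\delta(\mathcal C)\in\{0,-2,-4,\dots\}$. Multiplying it by poles in the holomorphic differences $x_{ij}$ alone, or in the antiholomorphic ones alone, creates no new hyperplanes. Indeed, after the diagonals are blown up, the measure is locally a smooth function times $\prod|t_{\mathcal C}|^{\delta(\mathcal C)-2}\dd^2t_{\mathcal C}$, and the statements reduce to the case of one variable.

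Away from these hyperplanes one may differentiate under the integral sign and drop total derivatives, since both operations are valid for large $s_{ij}$. If some points are held fixed and distinct, only clusters containing at most one of them matter.

In (\ref{cpt}), analytic regularisation means inserting $\prod\|\theta(z_{ij})\|^\sigma$ and continuing from large $\sigma$ to $\sigma=0$. For large $\sigma$ this factor removes any terms supported where the $z_i$ coincide. Integrating first over the screening charges and then over the $z_i$ therefore gives the regularised integral over all the points.

\medskip\noindent
(P) \emph{Holomorphic factorisation} \cite{periods}. Let $\alpha$ and $\beta$ be holomorphic forms of top degree on the complement of a normal crossing divisor in a smooth projective variety, with values in a unitary local system of finite rank. Suppose that along each component $t=0$ they are $t^{\delta/2-1}$ times regular forms, with $\delta\notin\{0,-2,-4,\dots\}$. Then their cohomology classes have compactly supported representatives, and by Stokes' theorem the regularised integral $\int\alpha\wedge\bar\beta$ is the intersection pairing of these classes. It is thus a finite sum of periods of $\alpha$ times conjugate periods of $\beta$. In a holomorphic family with constant monodromy the coefficients are constant, and the periods are multivalued holomorphic functions with regular singularities. We apply this to the blown-up configuration space of the screening charges, where the components of the divisor are the clusters and $\delta$ is (\ref{delta}).

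\end{document}
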